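\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{The optimal triangle inequality for the quantum Jensen-Shannon divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square root of the quantum Jensen-Shannon divergence is known to be a metric. Here we replace its triangle inequality by the best possible one. Given the divergences from two states to a third, we show that the largest divergence between the two is an explicit maximum over three biased coins, whatever the dimension of the Hilbert space. Nontrivial equality requires the three states to be mixtures of two orthogonal ones. We also find exactly which triples of numbers are the pairwise divergences of three quantum states, and show that commuting qutrit states realize all of them.
\end{abstract}

\maketitle

\section{Introduction}

Much of what a physical theory says about the closeness of its states is contained in the geometry of the state space. In quantum mechanics the states are the positive operators of unit trace on a Hilbert space $\mathcal H$, finite or infinite dimensional, and many distances between them are in use. A symmetric function $d\ge0$ that vanishes only on pairs of equal states is called a \textbf{metric} when
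\begin{equation}
d(\rho,\sigma)\le d(\rho,\xi)+d(\xi,\sigma) \label{tri}
\end{equation}
for all $\rho,\xi,\sigma$. This inequality controls the accumulation of errors in successive approximations. For some metrics it cannot be improved. Wootters's angle \cite{Wootters}, for instance, saturates it along arcs of great circles. For others, two sides of a triangle constrain the third more severely than (\ref{tri}) suggests, and one would like to know the true constraint.

We study this question for the Jensen-Shannon divergence (JSD) \cite{Lin}. For probability distributions, its square root is a metric \cite{Endres,Oster} that embeds isometrically in a Hilbert space \cite{Fuglede}. The quantum version (QJSD) was studied as a distinguishability measure in \cite{Majtey}. Lamberti, Majtey, Borras, Casas and Plastino \cite{Lamberti} conjectured that its square root also satisfies (\ref{tri}). They gave an argument for pure states and numerical evidence for mixed ones. Bri\"et and Harremo\"es \cite{Briet} obtained a Hilbert space embedding for qubits and for pure states. The conjecture was then proved for all positive matrices by Virosztek \cite{Virosztek} and by Sra \cite{Sra}, through the metric property of the log-determinant divergence. Recently Zhang \cite{Zhang} extended the result to $C^*$-algebras with a faithful tracial state. He also showed that there is no isometric Hilbert space embedding for density matrices of size three or more. Thus the quantum geometry differs from the classical one.

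The general bound provided by these works is (\ref{tri}). We shall see that it is strict for every triangle with distinct vertices, and we determine the optimal inequality that replaces it. To our knowledge the result is new even for probability distributions. It turns out that every quantum triangle is congruent to a classical one, although by \cite{Zhang} this fails for larger configurations. Our proof does not use the known metric property, which it recovers as a consequence.

The paper is organized as follows. Section II defines the divergences and derives an integral representation. In Section III we state the optimal inequality and prove it, first for probability distributions and then for arbitrary mixed states. There we also find the cases of equality, the attainable triangles and two bounds in closed form. Section IV contains the conclusions.

\section{The Jensen-Shannon divergence and its integral representation}

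We write $\log$ for the logarithm in base two, and set $0\ln 0=0$. For $x,y\ge0$ let
\begin{equation}
g(x,y)=x\ln\frac{x}{x+y}+y\ln\frac{y}{x+y}=\max_{0\le w\le1}\,[\,x\ln w+y\ln(1-w)\,]. \label{g}
\end{equation}
Unless $x=y=0$, the maximum is attained only at $w=x/(x+y)$. The function $g$ is continuous, convex and homogeneous of degree one. It vanishes if $xy=0$. Otherwise it is negative, and $\partial_xg=\ln[x/(x+y)]<0$.

The classical JSD of two probability measures, with densities $p,q$ relative to any common reference measure, is
\begin{equation}
D(p,q)=\int j(p,q),\qquad j(x,y)=\frac{x+y}{2}+\frac{g(x,y)}{2\ln2}. \label{j}
\end{equation}
It lies in $[0,1]$, and equals one exactly for mutually singular measures. By convexity and homogeneity it cannot increase when outcomes are merged. For two coins $(x,1-x)$ and $(y,1-y)$ it reduces to
\begin{equation}
J(x,y)=h\Big(\frac{x+y}{2}\Big)-\frac{h(x)+h(y)}{2},\qquad h(x)=-x\log x-(1-x)\log(1-x).
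\end{equation}
Being convex in each argument and zero only for $x=y$, $J$ increases strictly when one argument moves away from the other.

With the relative entropy $S(\rho,\sigma)=\Tr\,\rho(\log\rho-\log\sigma)$, the QJSD is
\begin{equation}
D(\rho,\sigma)=\frac12\Big[S\Big(\rho,\frac{\rho+\sigma}2\Big)+S\Big(\sigma,\frac{\rho+\sigma}2\Big)\Big].
\end{equation}
It takes values in $[0,1]$, vanishes only for $\rho=\sigma$, and agrees with (\ref{j}) for commuting states. The metric discussed in Section I is $\sqrt D$.

We shall express $D$ through the hockey-stick divergences
\begin{equation}
E_t(\rho,\sigma)=\Tr(\rho-t\sigma)_+=\max_{0\le T\le \mathbb I}\Tr\,T(\rho-t\sigma),\qquad t\ge0,
\end{equation}
where $H=H_+-H_-$ is the decomposition into positive and negative parts. For measures, $E_t(p,q)=\int(p-tq)_+$. These quantities are continuous in $t$ and satisfy, for $t>0$,
\begin{equation}
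E_t(\sigma,\rho)=1-t+t\,E_{1/t}(\rho,\sigma). \label{swap}
\end{equation}
The one substantial result that we take from the literature is Frenkel's formula \cite{Frenkel}, in the form given by Hirche and Tomamichel \cite{HT}. If the support of $\rho$ is contained in that of a state $\tau$, then
\begin{equation}
(\ln2)\,S(\rho,\tau)=\int_1^\infty\Big[\frac{E_s(\rho,\tau)}{s}+\frac{E_s(\tau,\rho)}{s^2}\Big]ds. \label{frenkel}
\end{equation}
The formula also holds in infinite dimension \cite{LW}, and for Araki's relative entropy of normal states on any von Neumann algebra \cite{KSLC,CFLS}.

Take $\tau=(\rho+\sigma)/2$. Then $E_s(\rho,\tau)$ vanishes for $s\ge2$, and equals $E_t(\rho,\sigma)/(1+t)$ for $s=2t/(1+t)$. Also $E_s(\tau,\rho)=E_t(\sigma,\rho)/2$ for $s=(1+t)/2$. Hence
\[
(\ln 2)\,S(\rho,\tau)=\int_1^\infty\Big[\frac{E_t(\rho,\sigma)}{t(1+t)^2}+\frac{E_t(\sigma,\rho)}{(1+t)^2}\Big]dt .
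\]
Averaging with the corresponding expression for $S(\sigma,\tau)$ gives
\begin{equation}
D(\rho,\sigma)=\frac1{2\ln2}\int_1^\infty\frac{E_t(\rho,\sigma)+E_t(\sigma,\rho)}{t(1+t)}\,dt . \label{rep}
\end{equation}
This says that the QJSD is one of the $f$-divergences of \cite{HT}. The same formula holds for probability measures on any space, because $\int_1^{\infty}(x-ty)_+\,dt/[t(1+t)]=(2\ln2)\,j(x,y)$ for $x\ge y$.

\section{The optimal triangle inequality for the quantum JSD}

For $a,b\in[0,1]$ define
\begin{equation}
M(a,b)=\max\{\,J(x,y):\ x,y,z\in[0,1],\ J(x,z)\le a,\ J(z,y)\le b\,\}. \label{M}
\end{equation}
By the symmetry and monotonicity of $J$ one may assume $x\le z\le y$. For each $z$, the best $x$ is then the smallest admissible one and the best $y$ is the largest, so (\ref{M}) is a maximization in one variable. Since $J(0,\cdot)$ maps $[0,1]$ onto itself, $M(a,b)\ge\max(a,b)$.

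Given three states on a Hilbert space of any dimension, write
\begin{equation}
a=D(\rho,\xi),\qquad b=D(\xi,\sigma),\qquad c=D(\rho,\sigma). \label{abc}
\end{equation}
We shall prove the following three statements.
\begin{itemize}
\item[\textbf{(A)}] For all states $\rho,\xi,\sigma$,
\begin{equation}
c\le M(a,b). \label{main}
\end{equation}
\item[\textbf{(B)}] If $a,b>0$ and $c=M(a,b)<1$, then $\rho$, $\xi$ and $\sigma$ are mixtures of the same two states $\omega_0,\omega_1$, and these have orthogonal supports. In particular, the three states commute.
\item[\textbf{(C)}] Conversely, any numbers with $0\le a,b\le c\le M(a,b)$ are of the form (\ref{abc}) for three diagonal $3\times3$ density matrices.
\end{itemize}
Taking $c=M(a,b)$ in (C) shows that (\ref{main}) cannot be improved at any point $(a,b)$. Moreover, any triangle can be labeled so that $c$ is its largest divergence. Hence (A) and (C) describe all triangles, for every $\mathcal H$ of dimension at least three. Dimension two is not enough, since $a=b=c=1$ requires three orthogonal supports.

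\subsubsection{Probability distributions}

Fix $0<a,b\le1$. Let $V(a,b)$ be the supremum of $D(p,q)$ over all probability measures $p,q,r$, on any space, with $D(p,r)\le a$ and $D(r,q)\le b$. Clearly $V\ge M$.

Let $\Sigma=\{(x,y,z):x,y,z\ge0,\ x+y+z=1\}$. The densities of $p,q,r$ relative to $p+q+r$ define a map into $\Sigma$. Let $\nu$ be the image of $p+q+r$ under this map. Then $x$, $y$ and $z$ each have $\nu$-integral one, and $D(p,q)$, $D(p,r)$, $D(r,q)$ are the integrals of $j(x,y)$, $j(x,z)$, $j(y,z)$. Conversely, every such $\nu$ comes from the triple $x\nu,y\nu,z\nu$. By weak compactness the supremum $V$ is attained. We claim:
\begin{itemize}
\item[\textbf{(P)}] $V(a,b)=M(a,b)$. If this value is less than one, every maximizing $\nu$ is carried by at most two points, and $z>0$ at these points.
\end{itemize}
Reductions to a few outcomes are familiar for inequalities between divergences of one \emph{pair} of distributions \cite{HV,GSS}. Here we have three distributions and five constraints, and the reduction to two outcomes uses the particular form of $g$.

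If $V=1$, the maximizing $p$ and $q$ are mutually singular. Merge the outcomes into a set carrying $p$ but not $q$, and its complement. This keeps $D(p,q)=1$ and does not increase the other two divergences, so $M=1$. From now on assume $V<1$.

\emph{Lagrange multipliers.} For $m\in\mathbb R^5$ let $W(m)$ be the supremum of $\int j(x,y)\,d\nu$ over finite positive measures on $\Sigma$ with
\[
\int x\,d\nu=m_1,\quad \int y\,d\nu=m_2,\quad\int z\,d\nu=m_3,\quad \int j(x,z)\,d\nu\le m_4,\quad\int j(y,z)\,d\nu\le m_5 ,
\]
and put $W=-\infty$ if there is none. The function $W$ is concave, homogeneous of degree one, and nondecreasing in $m_4$ and $m_5$. It is finite near $m^0=(1,1,1,a,b)$, because there a single atom satisfies the constraints. So it has a supergradient at $m^0$. By homogeneity this is a linear form $\ell$ with $W\le\ell$ and $W(m^0)=\ell(m^0)$. Its last two coefficients, $\lambda$ and $\mu$, are nonnegative.

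Applying $W\le\ell$ to single atoms gives
\[
\ell\big(x,y,z,j(x,z),j(y,z)\big)-j(x,y)\ge0\qquad (x,y,z\ge0).
\]
The integral of the left side against a maximizing $\nu$ is at most $\ell(m^0)-W(m^0)=0$. Multiply by $2\ln2$ and collect the linear terms. We obtain real constants $\alpha,\beta,\gamma$ such that
\begin{equation}
L(x,y,z)=\lambda g(x,z)+\mu g(y,z)-g(x,y)+\alpha x+\beta y+\gamma z\ \ge0 \label{L}
\end{equation}
for all $x,y,z\ge0$, and every maximizing $\nu$ is carried by the zeros of $L$.

\emph{Signs of the multipliers.} We have $\alpha=L(1,0,0)\ge0$ and $\beta=L(0,1,0)\ge0$. Since $V<1$, a maximizing $\nu$ gives mass to the set $x,y>0$, so $L$ has a zero in this set. That zero has $z>0$, because $L(x,y,0)\ge-g(x,y)>0$. It is therefore an interior minimum, where
\[
0=\partial_xL=\lambda\ln\frac{x}{x+z}-\ln\frac x{x+y}+\alpha .
\]
This forces $\lambda>0$, and in the same way $\mu>0$. Next, $L(x,0,1)=\lambda g(x,1)+\alpha x+\gamma$ is nonnegative while $g(x,1)\le-\ln(1+x)$. Letting $x\to\infty$ gives $\alpha>0$, and likewise $\beta>0$. Thus $L$ has no zero in $\Sigma$ with $z=0$. By homogeneity we may now set $z=1$.

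\emph{Reduction to one variable.} For $0\le w\le1$ put
\[
u=(e^{-\alpha}w)^{1/\lambda},\qquad v=\big(e^{-\beta}(1-w)\big)^{1/\mu},\qquad X=\frac u{1-u},\qquad Y=\frac v{1-v}.
\]
Both $u$ and $v$ lie in $[0,1)$. Using (\ref{g}) for the term $-g(x,y)$, we find
\begin{equation}
L(x,y,1)=\min_{0\le w\le1}\Big\{\lambda\big[g(x,1)-x\ln u\big]+\mu\big[g(y,1)-y\ln v\big]+\gamma\Big\}. \label{minw}
\end{equation}
Again by (\ref{g}), the first square bracket is at least $\ln(1-u)$, with equality only for $x=X(w)$. The second is at least $\ln(1-v)$, with equality only for $y=Y(w)$. Consider then the continuous function
\begin{equation}
\psi(w)=\lambda\ln(1-u)+\mu\ln(1-v)+\gamma .
\end{equation}
By (\ref{minw}), $\psi(w)\ge L(X(w),Y(w),1)\ge0$. If $L(x,y,1)=0$ and $w$ attains the minimum in (\ref{minw}), then $\psi(w)=0$, $x=X(w)$ and $y=Y(w)$. So it suffices to show that $\psi$ has at most two zeros in $[0,1]$.

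\emph{Counting the zeros.} On $(0,1)$,
\begin{equation}
\psi'(w)=-\frac Xw+\frac Y{1-w}=\frac{XY}{w(1-w)}\,K(w),\qquad K(w)=Aw^\theta-B(1-w)^\eta+1-2w, \label{K}
\end{equation}
where $A=e^{\alpha/\lambda}$, $B=e^{\beta/\mu}$, $\theta=1-1/\lambda$ and $\eta=1-1/\mu$. Note that $\theta,\eta<1$. Suppose that $\psi$ has zeros $w_1<w_2<w_3$. Then $K$ vanishes at the interior minimum $w_2$, and by Rolle's theorem also in $(w_1,w_2)$ and in $(w_2,w_3)$.

If $\lambda,\mu\le1$, then $\theta,\eta\le0$ and $K$ is strictly decreasing, a contradiction. Otherwise we may assume $\lambda>1$, by the symmetry $w\leftrightarrow1-w$. As $w\to0$, the ratio $X/w$ diverges while $Y/(1-w)$ stays bounded. So $\psi'<0$ near $0$, and $w=0$ is not a minimum. Hence $w_1>0$, and $w_1$ is a fourth zero of $K$ in $(0,1)$. It follows that $K''$ has at least two zeros. But $K''(w)=0$ reads
\[
A\,\theta(1-\theta)\,w^{\theta-2}(1-w)^{2-\eta}=B\,\eta(1-\eta),
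\]
and the left side is strictly decreasing because $0<\theta<1$ and $\eta<1$. This is again a contradiction.

Therefore $L$ has at most two zeros in $\Sigma$. A maximizing $\nu$ then describes three coins, so $V\le M$. This proves (P).

\subsubsection{Arbitrary mixed states}

We now associate with $\rho,\xi,\sigma$ three probability measures that reproduce two sides of the triangle and do not shorten the third. The construction composes two Neyman-Pearson curves, a device used by Dong, Roth and Su \cite{DRS} for classical group privacy. It is closely related to the inequality $E_{st}(\rho,\sigma)\le E_s(\rho,\xi)+sE_t(\xi,\sigma)$ of \cite{HRS}. For a single pair of states, related classical descriptions of $E_t$ appear in \cite{LHC,HMT}.

For $0\le s\le1$ let
\begin{equation}
P(s)=\sup\Tr\,\rho T,\qquad Q(s)=\inf\Tr\,\sigma T, \label{PQ}
\end{equation}
both taken over all $0\le T\le\mathbb I$ with $\Tr\,\xi T=s$. The choice $T=s\mathbb I$ shows that this set is not empty. The function $P$ is concave, $Q$ is convex, both take values in $[0,1]$, and $P(1)=1$, $Q(0)=0$. Hence both are nondecreasing, and the only possible discontinuities are that of $P$ at $0$ and that of $Q$ at $1$. We replace these two values by the one-sided limits. This can only raise $P$ and lower $Q$, and it does not change the suprema of $P(s)-ts$ and $s-tQ(s)$. Grouping the operators $T$ by the value of $\Tr\,\xi T$, we obtain for $t\ge0$
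\begin{equation}
E_t(\rho,\xi)=\max_s\,[P(s)-ts],\qquad E_t(\xi,\sigma)=\max_s\,[s-tQ(s)],\qquad E_t(\rho,\sigma)\le\max_s\,[P(s)-tQ(s)]. \label{legendre}
\end{equation}

Define three probability measures on $[0,1]$ by
\begin{equation}
p=P(0)\,\delta_0+P'(s)\,ds,\qquad r=ds,\qquad q=Q'(s)\,ds+[1-Q(1)]\,\delta_1 . \label{model}
\end{equation}
They give the set $I_s=\{0\}\cup(0,s)$ the masses $P(s)$, $s$ and $Q(s)$, respectively. Since $P'$ is nonincreasing, the signed measure $p-tr$ attains its maximum on one of the sets $I_s$. Since $Q'$ is nondecreasing, so does $r-tq$. Also $E_t(p,q)\ge p(I_s)-tq(I_s)$ for every $s$. Comparison with (\ref{legendre}) yields
\begin{equation}
E_t(p,r)=E_t(\rho,\xi),\qquad E_t(r,q)=E_t(\xi,\sigma),\qquad E_t(p,q)\ge E_t(\rho,\sigma) \label{transfer}
\end{equation}
for all $t>0$. By (\ref{swap}), the same relations hold with the arguments of every $E_t$ exchanged. Inserting them into (\ref{rep}), we get
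\begin{equation}
D(p,r)=a,\qquad D(r,q)=b,\qquad D(p,q)\ge c. \label{dom}
\end{equation}
If $a,b>0$, then (P) gives $c\le D(p,q)\le M(a,b)$. If $a=0$ or $b=0$, two of the states coincide and $c=\max(a,b)\le M(a,b)$. This proves (A).

The argument uses the states only through expectation values and Eq.~(\ref{frenkel}). Reading $\Tr\,\rho T$ as $\rho(T)$, it proves (A) for normal states on any von Neumann algebra, including those without a trace.

\subsubsection{The case of equality}

Suppose that $a,b>0$ and $c=M(a,b)<1$. By (\ref{dom}), the triple (\ref{model}) is a maximizer and $D(p,q)=c$. By (P), it has no atoms, and the pair $(P',Q')$ takes at most two values almost everywhere. The derivatives $P'$ and $Q'$ are monotone, and neither is constant since $a,b>0$. So $P$ and $Q$ are broken lines from $(0,0)$ to $(1,1)$, each with a single corner, at a common abscissa $z\in(0,1)$. Put $x=P(z)$ and $y=Q(z)$, so that $y<z<x$.

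From $D(p,q)=c$, (\ref{rep}), (\ref{transfer}) and continuity in $t$, we get $E_1(\rho,\sigma)=E_1(p,q)=x-y$. Let $\Pi$ be the support projector of $(\rho-\sigma)_+$, and let $s=\Tr\,\xi\Pi$. Then
\[
x-y=\Tr\,\rho\Pi-\Tr\,\sigma\Pi\le P(s)-Q(s).
\]
The function $P-Q$ reaches its maximum $x-y$ only at $z$. Therefore $\Tr\,\xi\Pi=z$, $\Tr\,\rho\Pi=x$ and $\Tr\,\sigma\Pi=y$.

Let $t$ be either of the two slopes of $P$, namely $t_0=x/z$ or $t_1=(1-x)/(1-z)$, and let $H=\rho-t\xi$. By (\ref{legendre}),
\[
\Tr\,H_+=x-tz=\Tr\,\Pi H .
\]
This forces $\Pi H_+=H_+$ and $\Pi H_-=0$, so $\Pi$ commutes with $H$. As $t_0\ne t_1$, it commutes with $\rho$ and $\xi$. For $t=t_0$ we have $\Tr\,H_+=0$, whence $\Pi\rho=t_0\Pi\xi$. For $t=t_1$ we have $\Tr\,H_-=\Tr\,H_+-(1-t_1)=0$, whence $(\mathbb I-\Pi)\rho=t_1(\mathbb I-\Pi)\xi$. The states $\omega_0=\Pi\xi/z$ and $\omega_1=(\mathbb I-\Pi)\xi/(1-z)$ have orthogonal supports, and
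\[
\xi=z\omega_0+(1-z)\omega_1,\qquad\rho=x\omega_0+(1-x)\omega_1 .
\]
The same reasoning applies with $\sigma$, $\mathbb I-\Pi$ and $1-Q(1-s)$ in place of $\rho$, $\Pi$ and $P(s)$. It gives $\sigma=y\omega_0+(1-y)\omega_1$, which proves (B).

\subsubsection{Attainable triangles}

Let $0\le a,b\le c\le M(a,b)$. If $a=1$, then $c=1$. In that case take $p=(1,0,0)$, $q=(0,1,0)$ and $r=(0,1-s,s)$. Then $D(p,r)=D(p,q)=1$, and $D(r,q)$ runs from $0$ to $1$ with $s$.

Now assume $a<1$, and choose $x\le z\le y$ attaining (\ref{M}). Moving $x$ and $y$ toward $z$, we can arrange that $J(x,y)=c$ while still $J(x,z)\le a$ and $J(z,y)\le b$. Since $a\le c$, there is $z'\in[z,y]$ with $J(x,z')=a$, and then $J(z',y)\le b$. Put
\[
p=(x,1-x,0),\qquad q=(y,1-y,0),\qquad r=\big((1-s)w,\,(1-s)(1-w),\,s\big),
\]
with $x\le w\le z'$ and $0\le s\le1$. We have $D(p,q)=c$ and
\[
D(p,r)=1+\frac{g\big(x,(1-s)w\big)+g\big(1-x,(1-s)(1-w)\big)}{2\ln2}.
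\]
At $s=0$ this equals $J(x,w)\le a<1$, so at least one of the two terms $g$ has both arguments positive. Hence $D(p,r)$ increases strictly with $s$, up to the value one. There is thus a unique $s(w)$ with $D(p,r)=a$. The function $s(w)$ has a closed graph and is therefore continuous, and $s(z')=0$.

The analogous formula shows that $D(r,q)$ is nondecreasing in $s$. Along the curve $s=s(w)$ it is therefore at least $J(x,y)=c\ge b$ at $w=x$, while it equals $J(z',y)\le b$ at $w=z'$. At some intermediate point it equals $b$. This proves (C).

\subsubsection{Bounds in closed form}

On the diagonal, $M$ can be computed exactly. For $0\le\epsilon\le1$ put
\[
k(\epsilon)=J\Big(\frac{1+\epsilon}2,\frac{1-\epsilon}2\Big)=1-h\Big(\frac{1+\epsilon}2\Big),\qquad
n(\epsilon)=J\Big(\frac{1+\epsilon}2,\frac12\Big)=\frac{k(\epsilon)}2-k\Big(\frac\epsilon2\Big).
\]
Both functions are strictly increasing, and $k$ maps $[0,1]$ onto itself. We claim that, for all states,
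\begin{equation}
D(\rho,\sigma)=k(\epsilon)\quad\Longrightarrow\quad D(\rho,\xi)+D(\xi,\sigma)\ge k(\epsilon)-2k(\epsilon/2). \label{mid}
\end{equation}
The coins $(1+\epsilon)/2$, $1/2$, $(1-\epsilon)/2$ give equality. Consequently $M(n(\epsilon),n(\epsilon))=k(\epsilon)$.

To prove (\ref{mid}), let $\bar a=(a+b)/2$, which we may suppose positive. Average the measure $\nu$ of the triple (\ref{model}) with its mirror image under $x\leftrightarrow y$. The result is admissible for $V(\bar a,\bar a)$, so $k(\epsilon)\le V(\bar a,\bar a)=M(\bar a,\bar a)$.

If $M(\bar a,\bar a)=1$, the outer coins in (\ref{M}) are $0$ and $1$, and $z$ differs from one of them by at least $1/2$. Thus $\bar a\ge n(1)\ge n(\epsilon)$. If $M(\bar a,\bar a)<1$, the same averaging produces a mirror symmetric maximizer. Its support contains a point with $x\ne y$, because $M(\bar a,\bar a)>0$. By (P), it consists of this point and its mirror image, with equal weights. Such a measure describes coins $(1+\epsilon')/2$, $1/2$, $(1-\epsilon')/2$ with $k(\epsilon')\ge k(\epsilon)$ and $n(\epsilon')\le\bar a$. Again $\bar a\ge n(\epsilon)$, which is (\ref{mid}).

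For orthogonal $\rho$ and $\sigma$, for example, (\ref{mid}) gives the sharp bound $a+b\ge3-\frac32\log3\approx0.62$. The triangle inequality for $\sqrt D$ gives only $a+b\ge1/2$.

Off the diagonal there is a simple consequence of (A), weaker than (A) itself. We use the identity
\[
-g(x,y)=\int_0^\infty(1-e^{-sx})(1-e^{-sy})\,\frac{ds}{s^2}.
\]
Both sides vanish for $xy=0$ and have mixed derivative $1/(x+y)$. By (\ref{j}), $1-J(x,y)$ is therefore the inner product of two unit vectors, one depending on $x$ and the other on $y$. This is a form of the classical embedding of \cite{Fuglede}. It follows that the angle $\arccos(1-J)$ satisfies the triangle inequality. Applying this to the coins that attain $M(a,b)$, we obtain
\begin{equation}
\arccos(1-c)\le\arccos\big(1-M(a,b)\big)\le\arccos(1-a)+\arccos(1-b).
\end{equation}
So $\arccos(1-D)$ is a metric on quantum states. Halving the angles and taking sines gives
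\begin{equation}
\sqrt c\le\sqrt{M(a,b)}\le\sqrt{a(1-b/2)}+\sqrt{b(1-a/2)}\le\big(\sqrt a+\sqrt b\,\big)\Big(1-\frac{\sqrt{ab}}4\Big). \label{strict}
\end{equation}
Thus (\ref{main}) is strictly stronger than the triangle inequality of \cite{Virosztek,Sra} for every $a,b>0$. In particular, the quantity $\sqrt a+\sqrt b-\sqrt c$, which was minimized numerically in \cite{Lamberti}, is at least $\frac14\sqrt{ab}\,(\sqrt a+\sqrt b)$ in every dimension.

\section{Conclusions}

We have determined all the constraints that the QJSD imposes on three normalized states. They reduce to the single inequality (\ref{main}), which does not depend on the dimension and implies the metric property of $\sqrt D$. Its extremal configurations are three coins, and noncommuting states do not saturate it when $0<a,b$ and $M(a,b)<1$. The bound is given in closed form for $a=b$, and by a maximization in one variable in general.

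Two further points follow from the method.
\begin{itemize}
\item The relations (\ref{transfer}) make no reference to the JSD. For convex, twice differentiable $f$ with $f(1)=0$, the quantum $f$-divergence of \cite{HT} is
\[
D_f(\rho,\sigma)=\int_1^\infty\big[f''(t)E_t(\rho,\sigma)+t^{-3}f''(1/t)E_t(\sigma,\rho)\big]\,dt ,
\]
and the same formula gives the classical $f$-divergence for measures. Hence (\ref{dom}) holds for every $D_f$. If a positive power of the classical divergence satisfies the triangle inequality, then so does the same power of the quantum one. The Hellinger case, $f(t)=(\sqrt t-1)^2$ with power $1/2$, is an example.
\item By (A) and (C), any three quantum states embed isometrically in the classical simplex of three outcomes. By \cite{Zhang} and \cite{Fuglede}, some finite sets of qutrit states embed in no classical simplex. We have not determined the smallest size of such a set. We also leave open whether coins remain extremal for chains of more than three states.
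\end{itemize}

\end{document}
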